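\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\HH{\mathbb H}\def\PP{\mathbb P}
\def\g{\mathfrak g}\def\n{\mathfrak n}\def\uu{\mathfrak u}
\def\cS{\mathcal S}\def\cD{\mathcal D}\def\cI{\mathcal I}\def\cY{\mathcal Y}\def\cM{\mathcal M}
\def\oX{\overline X}\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Harmonic functions on symmetric spaces]{Harmonic functions on symmetric spaces\\ Boundary smoothness and Zygmund classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

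\begin{abstract}
We determine the harmonic functions that are smooth up to the boundary on every irreducible symmetric space of non-compact type, of any rank. Non-constant ones exist exactly on the even-dimensional real hyperbolic spaces, the Hermitian spaces, the quaternionic matrix balls and the Cayley hyperbolic plane. We also find the exact order of regularity at which this rigidity begins, and the best Zygmund class containing the Poisson integrals of all smooth functions.
\end{abstract}
\maketitle

\section{Introduction}

On the real hyperbolic ball of dimension $n$, the boundary regularity of harmonic functions depends on the parity of $n$. For $n$ even, smooth boundary data have smooth harmonic extensions. For $n$ odd, Jaming \cite{Ja} and Grellier and Jaming \cite{GJ} showed that the extensions lie in a Zygmund class which only constants can improve on. The complex hyperbolic ball behaves in a third way: by a theorem of Graham \cite{Gr}, its smooth harmonic functions are pluriharmonic (see also \cite{BBG}).

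We show here what becomes of these three behaviors on an arbitrary symmetric space $X$ of non-compact type. The earlier work in higher rank that we know of concerns Hermitian spaces. Graham's theorem was extended to tube domains by Bonami, Buraczewski, Damek, Hulanicki and Jaming \cite{BBDHJ}, to classical domains by Chen and Li \cite{CLi}, and to all irreducible bounded symmetric domains by Chen and Liu \cite{CLiu}. These papers measure regularity in the Euclidean structure of the domain.

We work on Oshima's compactification $\oX$, which exists for every $X$. It is the closed Poincar\'e ball in the real hyperbolic case, and it maps smoothly onto the closure of the domain in the Hermitian case. We describe all harmonic functions that are smooth on $\oX$. The parity of the dimension turns into a topological condition: non-constant smooth harmonic functions exist if and only if the first non-zero homotopy group of the compact dual of $X$ is infinite and lies in even degree. In higher rank, exactly one non-Hermitian family satisfies this condition, the quaternionic matrix balls. We show that they carry an infinite-dimensional space of harmonic polynomials. On all other non-Hermitian spaces of higher rank, a finite amount of regularity forces a harmonic function to be constant, and we find this amount exactly. For instance, on $SL_n(\R)/SO(n)$ with $n\geq3$, Poisson integrals of smooth functions are of class $C^{1,s}$ for every $s<1$, but only constants are of class $C^{1,1}$.

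In rank one, these results can be read off known hypergeometric formulas. In higher rank we replace the formulas by a parity rule for the logarithmic terms of a Poisson integral (Lemma \ref{parity}). Its proof combines Casselman's method for asymptotic expansions \cite[Chapter 4]{Wa}, Bruhat's analysis of distributions by their supports, and a description of eigendistributions of gradient flows like that of Dang and Rivi\`ere \cite{DR}. The new obstruction appears in rank two. Along a face of $\oX$ that looks like an even-dimensional hyperbolic space, a harmonic function contains an odd power of the distance to the boundary. The coefficient of this power is an eigenfunction on an adjacent face, and there it usually has a logarithm.

Section 2 contains the setting and the statements. Section 3 studies the expansion of Poisson integrals, and Section 4 derives the obstructions to smoothness. The classification is completed in Section 5, and Section 6 deals with Zygmund classes.

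\section{Statement of the problem and results}

\subsection{The space $X$ and its compactification}
Let $X=G/K$ be an irreducible symmetric space of non-compact type, with origin $o$ and with $G=KAN$ connected and adjoint. We write $\g_\gamma$ for the restricted root spaces, $m_\gamma=\dim\g_\gamma$, $\rho=\frac12\sum_{\gamma>0}m_\gamma\gamma$, $\Pi$ for the set of simple roots and $W$ for the Weyl group. Let $(H_\alpha)$ be the basis dual to $\Pi$, and put $\mu_\alpha=\mu(H_\alpha)$ for a linear form $\mu$. For $\alpha,\beta\in\Pi$ and $t\in(0,\infty)^\Pi$, set
$$h_\alpha=m_\alpha+2m_{2\alpha},\qquad c_{\alpha\beta}=-\frac{2\langle\alpha,\beta\rangle}{\langle\beta,\beta\rangle},\qquad a_t=\exp\sum_\alpha(\log t_\alpha)H_\alpha,\qquad t^\mu=\prod_\alpha t_\alpha^{\mu_\alpha}.$$
We use the standard tables of multiplicities freely, and $0\in\N$.

Oshima's compactification \cite{Os} is a compact analytic $G$-manifold with corners $\oX$, homeomorphic to the maximal Satake--Furstenberg compactification. Its charts extend the maps
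$$(n,t)\mapsto gna_to\qquad(g\in G)$$
to $N\times[0,\infty)^\Pi$. The corner $t=0$ is the Furstenberg boundary $B=G/P$, where $P$ is the minimal parabolic subgroup opposite to $N$. Its base point is $b$.

For $I\subset\Pi$, let $G_I$ be the group generated by the $\exp\g_{\pm\alpha}$, $\alpha\in I$, and let $K_I=K\cap G_I$. Then $X_I=G_Io$ is a symmetric space with Furstenberg boundary $G_Ib$. The translates of $G_\alpha b$ are called \emph{$\alpha$-spheres}. Let $Q_\alpha$ be the parabolic subgroup generated by $P$ and the $G_\beta$, $\beta\neq\alpha$, and let $B_\alpha=G/Q_\alpha$. Functions on $B_\alpha$ are the functions on $B$ that are constant on all $\beta$-spheres, $\beta\ne\alpha$.

For $k\geq1$, a continuous function on $\oX$ belongs to the \emph{Zygmund class} $Z^k(\oX)$ if, locally in every chart, its differences of order $k+1$ and step $h$ in each coordinate direction are $O(|h|^k)$. This is the usual space $B^k_{\infty,\infty}$ (see \cite{Ni}), so that $C^{k-1,1}\subset Z^k\subset C^{k-1,s}$ for $s<1$.

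\subsection{The Laplacian and the Poisson integral}
Put $\theta_\alpha=t_\alpha\partial/\partial t_\alpha$. In every chart the Laplace--Beltrami operator is
\begin{equation}\tag{2.1}
D=\sum_{\alpha,\beta}\langle\alpha,\beta\rangle\theta_\alpha\theta_\beta-2\sum_\alpha\langle\rho,\alpha\rangle\theta_\alpha+\sum_{\gamma>0}t^{2\gamma}\Delta_\gamma .
\end{equation}
Here $\Delta_\gamma$ is the sum of the squares of an orthonormal basis of $\g_\gamma$, viewed as left-invariant vector fields on $N$. A function $u$ is \emph{harmonic} if $Du=0$.

Let $\nu$ be the $K$-invariant probability measure on $B$, or on $B_\alpha$. By Furstenberg's theorem \cite{Fu}, the bounded harmonic functions are the Poisson integrals
$$\PP f(go)=\int_Bf(g\xi)\,d\nu(\xi),\qquad f\in L^\infty(B).$$
The function $\PP f$ is continuous on $\oX$ if and only if $f$ is continuous. In that case its restriction to the face $\{t_\alpha=0:\alpha\notin I\}$ is given by the Poisson integrals, for $X_I$, of the restrictions of $f$ to the translates of $G_Ib$.

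\subsection{Expansions in spherical harmonics}
Suppose here that the rank is one. We use polar coordinates $ka_to$ and put $x=(1-t^2)/(1+t^2)$. The hypergeometric formulas below are classical; see \cite[Chapter III, \S11]{He}, and also \cite{BO} for the Cayley plane. Recall that, for $c-a-b=d/2$ with $d$ a positive integer, the singular part of ${}_2F_1(a,b;c;x^2)$ at $x=1$ starts with a non-zero multiple of
$$\frac{(1-x^2)^{d/2}\log^{\epsilon(d)}(1-x^2)}{\Gamma(a)\Gamma(b)},\qquad \epsilon(d)=\begin{cases}1&d\text{ even},\\0&d\text{ odd}.\end{cases}$$

On the real hyperbolic space of dimension $m+1$ and curvature $-1$, the solutions of $Dv=\sigma(\sigma-m)v$ attached to spherical harmonics of degree $l$ have radial part
$$R_l=(1-x^2)^{\sigma/2}x^l\,{}_2F_1\Bigl(\frac{l+\sigma}2,\frac{l+\sigma+1}2;l+\frac{m+1}2;x^2\Bigr).$$
This gives the first lemma.

\begin{lemma}\label{real}
Let $\sigma=(m-d)/2$ with $d$ a positive integer. In the expansion of $t^{-\sigma}R_l$ at $t=0$, the constant term is not zero. The coefficient of $t^d(\log t)^{\epsilon(d)}$ vanishes if and only if $l+\sigma\in-\N$.
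\end{lemma}

On the complex, quaternionic and octonionic balls, the spherical harmonics of degree $j$ split into $K$-invariant spaces $\cY_{j,l}$, $0\leq 2l\leq j$. In the complex case, $\cY_{j,l}$ consists of the bidegrees $(j-l,l)$ and $(l,j-l)$. In the quaternionic case, it has highest weight $(j-l,l)$ under $Sp(n)$. In the octonionic case, it has highest weight $(\frac j2,\frac j2-l,\frac j2-l,\frac j2-l)$ under $Spin(9)$. The Poisson integral multiplies $\cY_{j,l}$ by a non-zero multiple of
$$x^j\,{}_2F_1\Bigl(j-l,\;l-\frac{m_{2\alpha}-1}2;\;j+\frac{\dim X}2;\;x^2\Bigr).$$
Here $c-a-b=h_\alpha/2$ is an integer, which gives the second lemma.

\begin{lemma}\label{nonreal}
Let $0\neq f\in\cY_{j,l}$. If $l\leq(m_{2\alpha}-1)/2$, then $\PP f$ is a polynomial on the ball. Otherwise its expansion contains the term $t^{h_\alpha}\log t$.
\end{lemma}

\subsection{Critical orders and smooth harmonic functions}
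The \emph{quaternionic matrix balls} are the spaces
$$Sp(p,q)/Sp(p)\times Sp(q)=\{Z\in\HH^{q\times p}:Z^*Z<1\},\qquad1\leq p\leq q.$$

\begin{theorem}\label{A}
The following are equivalent:
\begin{enumerate}
\item Some non-constant harmonic function belongs to $C^\infty(\oX)$.
\item $X$ is a real hyperbolic space of even dimension, a Hermitian space, a quaternionic matrix ball or the Cayley hyperbolic plane.
\item The first non-zero homotopy group of the simply connected compact dual of $X$ is infinite and has even degree.
\end{enumerate}
\end{theorem}

On an even-dimensional real hyperbolic space, $\PP f$ is smooth for every smooth $f$. \emph{We exclude these spaces in the rest of the paper}, except when speaking of Theorem \ref{A}. In the other three families of (2), the root system is of type $C_r$ or $BC_r$. If $\alpha$ is its last simple root, we call $B_\alpha$ the Shilov boundary. For a quaternionic matrix ball it is $\{U^*U=1\}=Sp(q)/Sp(q-p)$.

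\begin{definition}
The closed subspace $\cS$ of $C(B)$ consists of
\begin{itemize}
\item[--] the functions with pluriharmonic Poisson integral, if $X$ is Hermitian;
\item[--] the functions on $Sp(q)/Sp(q-p)$ that involve only representations of $Sp(q)$ whose highest weight $\lambda$ is a \emph{hook}, that is $\lambda_2\leq1$, if $X$ is a quaternionic matrix ball;
\item[--] the closed span of the $\cY_{j,l}$ with $l\leq3$, if $X$ is the Cayley plane;
\item[--] the constants, in all other cases.
\end{itemize}
\end{definition}

\begin{definition}
A simple root $\alpha$ is \emph{exceptional} if $m_\alpha$ is odd and $\alpha$ is the long simple root of a system of type $C_r$ ($r\geq2$) or $G_2$. It then has a single neighbor $\beta$, and we set $\kappa_\alpha=m_\beta+c_{\alpha\beta}m_\alpha$. For any other simple root, $\kappa_\alpha$ is the least even integer $\geq h_\alpha$. Put
$$\kappa=\max_\alpha\kappa_\alpha,\qquad\kappa_-=\min_\alpha\kappa_\alpha.$$
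\end{definition}

The values of $\kappa$ are as follows, $\alpha$ being the last simple root and $\beta$ its neighbor.
$$\begin{array}{l|c}
\g&\kappa\\ \hline
\text{complex; split and not of type }C_r,G_2;\ \mathfrak e_{6(2)}&2\\
\mathfrak{sl}_n(\HH),\ \mathfrak e_{7(-5)},\ \g_{2(2)}&4\\
\mathfrak e_{6(-26)},\ \mathfrak e_{8(-24)}&8\\
\mathfrak{so}(n,1),\ n\text{ odd}&n-1\\
\mathfrak{so}(p,q),\ 3\leq p<q&2\lceil(q-p)/2\rceil\\ \hline
\text{Hermitian, of tube type}&m_\beta+2\\
\text{Hermitian, not of tube type}&m_\alpha+2\\
\mathfrak{sp}(q,q),\ q\geq2&10\\
\mathfrak{sp}(p,q),\ p<q&4(q-p)+6\\
\mathfrak f_{4(-20)}&22
\end{array}$$

\begin{theorem}\label{B}
Every harmonic function in $C^{\kappa-1,1}(\oX)$ is the Poisson integral of an element of $\cS$. Conversely, $\PP f\in C^\infty(\oX)$ for every $f\in\cS\cap C^\infty(B)$.
\end{theorem}

\begin{theorem}\label{C}
For every simple root $\alpha$, the operator $\PP$ maps $C^\infty(B_\alpha)$ into $Z^{\kappa_\alpha}(\oX)$, but not into $C^{\kappa_\alpha-1,1}(\oX)$. It maps $C^\infty(B)$ into $Z^{\kappa_-}(\oX)$, but not into $C^{\kappa_--1,1}(\oX)$. In particular, $C^{\kappa-1,1}$ cannot be replaced by $Z^\kappa$ in Theorem \ref{B}.
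\end{theorem}

\begin{remark}
For the real hyperbolic ball of odd dimension $n$, our $Z^{n-1}$ is the limit class of \cite{GJ}, where it is said to have order $n$.
\end{remark}

\begin{remark}
On the ball of $2\times2$ quaternionic matrices, Proposition \ref{poly} shows that the harmonic extension of the identity map of $Sp(2)$ is
$$Z+\tfrac14(1-ZZ^*)(1+\tr ZZ^*-ZZ^*)Z.$$
\end{remark}

\begin{remark}
The compactification of a product is the product of the compactifications, and bounded harmonic functions are harmonic in each factor. So a reducible space satisfies (1) of Theorem \ref{A} if and only if one of its factors does.
\end{remark}

\section{Preliminary lemmas}

In this section $B'=G/Q$ is either $B$ or one of the $B_\beta$. We fix $\alpha\in\Pi$ and write $a(s)=\exp((\log s)H_\alpha)$. The group $G$ acts on distributions by push-forward. For $f\in C^\infty(B')$ we put $u(n,t)=\PP f(na_to)$. The other charts are reached by translating $f$.

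\subsection{Expansion along a face}

\begin{lemma}\label{exp}
There are distributions $T_{z,l}$ on $B'$ ($z\in\C$, $l\in\N$) such that, for every $M$ and every $f\in C^\infty(B')$,
\begin{equation}\tag{3.1}
u(n,t)=\sum_{\Re z\leq M}\sum_l t_\alpha^z(\log t_\alpha)^l\,\langle na_{t'}T_{z,l},f\rangle+O(t_\alpha^M).
\end{equation}
The sum is finite, and $t'$ is $t$ with $t_\alpha$ replaced by $1$. The expansion is uniform for bounded $(n,t)$, and may be differentiated in $n$ and by the $\theta_\beta$. Coefficients with respect to two variables $t_\alpha,t_\beta$ may be extracted in either order.
\end{lemma}

\begin{proof}
The module $\cM=U(\g)\nu$ consists of smooth densities. For $\psi\in\cM$, put $u_\psi(n,t)=\langle na_t\psi,f\rangle$. For bounded $n$, this function and its derivatives in $n$ are bounded uniformly in $t$. Moreover
$$\theta_\beta u_\psi=u_{H_\beta\psi},\qquad u_{Y\psi}=t^\gamma\,Yu_\psi\quad(Y\in\g_\gamma,\ \gamma>0).$$
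Let $\n_\alpha=\bigoplus_{\gamma_\alpha>0}\g_\gamma$. Since $\cM$ has an infinitesimal character, the Casselman--Osborne lemma shows that $H_\alpha$ satisfies a polynomial equation on $\cM/\n_\alpha\cM$, hence on each $\cM/\n_\alpha^k\cM$ (see \cite[Chapter 4]{Wa}). So for each $k$ there is a polynomial $R\neq0$ with $R(H_\alpha)\nu\in\n_\alpha^k\cM$. Then $R(\theta_\alpha)u=O(t_\alpha^k)$, with the same bound for derivatives in $n$ and by the $\theta_\beta$.

Integrating this ordinary differential equation, with $k>M$, gives an expansion of the required form whose coefficients are continuous in $f$. The $T_{z,l}$ are the coefficients of $a(s)\nu$, and (3.1) follows from $a_t=a_{t'}a(t_\alpha)$.

Each coefficient is a linear combination of values of $\theta_\alpha^iu$ at $t_\alpha=1$ and of integrals $\int_0^1t_\alpha^{-z-1}(\log t_\alpha)^iR(\theta_\alpha)u\,dt_\alpha$. If $R'$ is the polynomial attached to $\beta$, then $R(\theta_\alpha)R'(\theta_\beta)u$ is both $O(t_\alpha^k)$ and $O(t_\beta^k)$, hence $O((t_\alpha t_\beta)^{k/2})$. For large $k$, Fubini's theorem gives the last assertion.
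\end{proof}

\subsection{The parity rule}
Let $W_Q$ be the Weyl group of the Levi factor of $Q$, and set
$$\cD_\alpha(B')=\{(\rho-w\rho)_\alpha:\ w\in W\text{ is the shortest element of }wW_Q\}\subset\N.$$

\begin{lemma}\label{parity}
If $T_{z,l}\neq0$, then $z-2\N$ contains at least $l+1$ elements of $\cD_\alpha(B')$. In particular $z\in\N$.
\end{lemma}

\begin{proof}
Let $\eps$ be the automorphism of $\g$ equal to $(-1)^k$ on the $k$-eigenspace of $\mathrm{ad}\,H_\alpha$. It preserves $K$ and $Q$ and commutes with $a(s)$. So it acts on $B'$ and fixes $a(s)\nu$. Let $\mathcal T$ be the space of $\eps$-invariant distributions that are killed by a power of $H_\alpha-z$ and by a power of $\bar\n_\alpha=\bigoplus_{\gamma_\alpha<0}\g_\gamma$. This space is stable under $H_\alpha$.

Differentiating the expansion of $a(s)\nu$ gives $(H_\alpha-z)^lT_{z,0}=l!\,T_{z,l}$. For $Y\in\g_{-\gamma}$ we have $Ya(s)=s^{\gamma_\alpha}a(s)Y$. Hence a product of $k$ elements of $\bar\n_\alpha$ maps $a(s)\nu$ to a measure of total variation $O(s^k)$, and it kills $T_{z,0}$ if $k>\Re z$. Thus $T_{z,0}\in\mathcal T$.

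The orbits of $Q_\alpha$ in $B'$ are the sets $O_w=Q_\alpha wb$, with $w$ shortest in $W_{Q_\alpha}wW_Q$. Put
$$d(w)=(\rho-w\rho)_\alpha=\rho(H_\alpha)-\rho(w^{-1}H_\alpha).$$
If $O_w\subset\overline{O_{w'}}$ and $w\neq w'$, then $w<w'$ in the Bruhat order. So $w^{-1}H_\alpha-w'^{-1}H_\alpha$ is a non-zero non-negative combination of positive coroots, and $d(w)<d(w')$. For $0\neq T\in\mathcal T$, let $d(T)$ be the largest $d(w)$ such that $O_w$ meets $\supp T$. The lemma follows by applying the next claim to $(H_\alpha-z)^iT_{z,0}$ for $0\le i\leq l$.

\smallskip
\noindent\textbf{Claim.} \emph{We have $z\in d(T)+2\N$, and $(H_\alpha-z)T$ is either zero or has a smaller value of $d$.}
\smallskip

Take $w$ with $d(w)=d(T)$, and let $\xi\in O_w$ be fixed by the flow $a(s)$. The Lie algebra of the stabilizer of $\xi$ is stable under $\mathrm{ad}\,H_\alpha$, so $\eps\xi=\xi$. We may write $\xi=gwb$ with $g$ centralizing $H_\alpha$. The nilradical opposite to $Q$ is carried by $\Ad(gw)$ to an algebra $\uu_-\oplus\uu_0\oplus\uu_+$, split according to the sign of $\mathrm{ad}\,H_\alpha$. In the chart
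$$(y_-,y_0,y_+)\mapsto\exp y_-\exp y_0\exp y_+\cdot\xi,$$
both $a(s)$ and $\eps$ are linear, and $O_w$ is locally $\{y_+=0\}$. Since $\rho-w\rho$ is the sum of the $m_\gamma\gamma$ with $\gamma>0$ and $w^{-1}\gamma<0$, the trace of $\mathrm{ad}\,H_\alpha$ on $\uu_-$ is $-d(w)$.

By maximality of $d(w)$, the distribution $T$ is supported in $O_w$ near $\xi$. The algebra $\uu_-\subset\bar\n_\alpha$ acts by the right-invariant vector fields in $y_-$, and a power of it kills $T$. So $T$ is polynomial in $y_-$, and near $\xi$ it is a finite sum
$$T=\sum_{p,q}y_-^p\,dy_-\otimes c_{p,q}(y_0)\otimes\delta^{(q)}(y_+).$$
Use coordinates that diagonalize $\mathrm{ad}\,H_\alpha$. Let $e(p,q)$ be the total degree of $(p,q)$, each variable being counted with the absolute value of its eigenvalue. The flow multiplies the term $(p,q)$ by $s^{d(w)+e(p,q)}$, and $\eps$ multiplies it by $(-1)^{e(p,q)}$. So every non-zero term has $z=d(w)+e(p,q)$ with $e(p,q)$ even, and $(H_\alpha-z)T=0$ near $\xi$.

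The supports of $T$ and $(H_\alpha-z)T$ are closed and invariant under the flow. As $s\to\infty$, every point of $O_w$ tends to a fixed point in $O_w$. Hence the second support misses every $O_w$ with $d(w)=d(T)$, while the first contains a fixed point of one of them. This proves the claim.
\end{proof}

\begin{corollary}\label{logs}
If $\PP f\in C^{k-1,1}(\oX)$, then no term of (3.1) with $z\leq k$ and $l\geq1$ occurs, for any $\alpha$ and any translate of $f$. If no term with $l\geq1$ occurs at all, then $\PP f\in C^\infty(\oX)$.
\end{corollary}

\begin{proof}
Such a term makes $\partial^ku/\partial t_\alpha^k$ unbounded. If there are no logarithms, all pure derivatives of $u$ are locally bounded, so $\PP f\in\bigcap_kZ^k=C^\infty$.
\end{proof}

\begin{lemma}\label{values}
Let $\alpha,\gamma\in\Pi$.
\begin{enumerate}
\item The sets $\cD_\alpha(B)$ and $\cD_\gamma(B_\alpha)$ are contained in $\{0\}\cup[h_\alpha,\infty)$.
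\item If $\alpha$ is exceptional, with neighbor $\beta$, and $\gamma\neq\alpha$, then
\begin{gather*}
\cD_\alpha(B)\subset\{0,m_\alpha\}\cup[m_\alpha+m_\beta,\infty),\\
\cD_\alpha(B_\alpha)\subset\{0,m_\alpha\}\cup[\kappa_\alpha,\infty),\qquad\cD_\gamma(B_\alpha)\subset\{0\}\cup[\kappa_\alpha,\infty).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Read a reduced word for $w$ from the right, and follow $\mu=\rho-w\rho$. The letter $s_\gamma$ changes only the coordinate $\mu_\gamma$, which increases to
$$h_\gamma-\mu_\gamma+\sum_{\delta\neq\gamma}c_{\delta\gamma}\mu_\delta.$$
The first $s_\alpha$ therefore gives $\mu_\alpha\geq h_\alpha$. In the case of $B_\alpha$, the first letter read is $s_\alpha$, and each new letter comes after an adjacent one, since it could otherwise be moved to the right end. Its coordinate then exceeds that of this neighbor. This proves (1).

Let $\alpha$ be exceptional, so that $c_{\beta\alpha}=1$. If $s_\beta$ is read before $s_\alpha$, the first $s_\alpha$ gives $\mu_\alpha\geq m_\alpha+m_\beta$. Otherwise it gives $\mu_\alpha=m_\alpha$, and the first $s_\beta$ gives $\mu_\beta\geq\kappa_\alpha$. A second $s_\alpha$ can only come after this, and it gives $\mu_\alpha=\mu_\beta\geq\kappa_\alpha$. For $B_\alpha$ we are in the second case, and the bound passes from $\beta$ to the remaining roots as in (1).
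\end{proof}

\section{Obstructions in rank one and in rank two}

Let $V_k=V_k(X)$ be the closure in $C^\infty(B)$ of the set of smooth $f$ with $\PP f\in C^{k-1,1}(\oX)$. This space is $G$-invariant, and restriction to $G_Ib$ maps it into $V_k(X_I)$. By Corollary \ref{logs} and the continuity of the $T_{z,l}$, the Poisson integrals of its elements have no logarithmic term of order $\leq k$ in any variable.

\begin{lemma}\label{two}
Assume that $\Pi=\{\alpha,\beta\}$ and that the root system is reduced. Let $V\subset C^\infty(B)$ be closed and $G$-invariant, and let $k$ be odd. Suppose that the polynomial
$$s\mapsto\langle k\alpha+s\beta,\,k\alpha+s\beta-2\rho\rangle$$
has roots $s_0$ and $s_0+d$, with $d$ a positive integer. Suppose also that, for all $f\in V$,
\begin{enumerate}
\item the expansion of $u$ in $t_\alpha$ has no term of odd order $<k$, and no logarithm at order $k$;
\item the coefficient $\phi_f(n,t_\beta)$ of $t_\alpha^k$ has no term $t_\beta^{s_0+d}(\log t_\beta)^{\epsilon(d)}$.
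\end{enumerate}
Put $L=(d-m_\beta)/2$, and let $\Lambda f$ be the coefficient of $t_\beta^{s_0}$ in $\phi_f(e,t_\beta)$. If $L\notin\N$, then $\phi_f=0$. If $L\in\N$, then $g\mapsto\Lambda(f\circ g)$, $g\in K_\beta$, is a polynomial of degree $\leq L$ on the sphere $S^{m_\beta}=K_\beta b$.
\end{lemma}

\begin{proof}
For $g\in G_\beta$, set $v_f(go)=\langle gT_{k,0},f\rangle$. This is well defined, because $K_\beta$ commutes with $a(s)$ and fixes $\nu$. The map $f\mapsto v_f$ is continuous and $G_\beta$-equivariant. The point with half-space coordinates $(n,\tau)$ in the real hyperbolic space $X_\beta$ is $na_to$, with $t_\beta=\tau$ and $t_\alpha=\tau^{-c_{\alpha\beta}/2}$. Hence
$$v_f(n,\tau)=\tau^{-kc_{\alpha\beta}/2}\phi_f(n,\tau).$$
In (2.1), the terms $t^{2\gamma}\Delta_\gamma$ with $\gamma\neq\beta$ raise the order in $t_\alpha$ by a positive even integer. By (1), the coefficient of $t_\alpha^k$ in $Du=0$ is therefore
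$$\langle\beta,\beta\rangle(\theta_\beta-s_0)(\theta_\beta-s_0-d)\phi_f+t_\beta^2\Delta_\beta\phi_f=0.$$
The sum of the two roots is $m_\beta+kc_{\alpha\beta}$, so $s_0-kc_{\alpha\beta}/2=-L$. Thus $v_f$ is an eigenfunction on $X_\beta$ as in Lemma \ref{real}, with $\sigma=-L$.

Suppose that $v_f$ has a non-zero component of degree $l$. Projecting $f$ on this $K_\beta$-type and rotating it, we obtain $f'\in V$ such that $v_{f'}(e,\tau)$ is a non-zero multiple of $R_l$. By (2) and Lemma \ref{real}, $L-l\in\N$. So $v_f=0$ if $L\notin\N$, and then $\phi_f=0$ by translating $f$. If $L\in\N$, only the degrees $l\leq L$ occur, and we conclude because $\Lambda(f\circ g)$ is the limit of $\tau^Lv_f$ along the radius ending at $gb$.
\end{proof}

If $m_\alpha$ is odd, Lemmas \ref{parity} and \ref{values} show that hypothesis (1) always holds for $k=m_\alpha$. Since $2\langle\rho,\gamma\rangle=m_\gamma\langle\gamma,\gamma\rangle$ for $\gamma=\alpha,\beta$, we then have
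\begin{equation}\tag{4.1}
s_0=0,\qquad d=m_\beta+c_{\alpha\beta}m_\alpha,\qquad L=c_{\alpha\beta}m_\alpha/2.
\end{equation}
By Lemma \ref{exp}, $\Lambda f$ is in this case the coefficient of $t^{m_\alpha}$, at $b$, in the Poisson integral of $f|_{G_\alpha b}$ on the even-dimensional hyperbolic space $X_\alpha$.

\begin{proposition}\label{kill}
Let $\alpha\in\Pi$ and $f\in V_{\kappa_\alpha}$.
\begin{enumerate}
\item If $2\alpha$ is a root, then $f|_{G_\alpha b}$ has no component in $\cY_{j,l}$ for $l>(m_{2\alpha}-1)/2$.
\item If $2\alpha$ is not a root, and $\alpha$ is not an exceptional root of type $C_r$, then $f$ is constant on every $\alpha$-sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $V_{\kappa_\alpha}(X_\alpha)$ is stable under projection on $K_\alpha$-types. So Lemma \ref{nonreal} gives (1). When $m_\alpha$ is even, Lemma \ref{real} with $\sigma=0$ gives (2).

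Let $m_\alpha$ be odd. If $\alpha$ is not exceptional, it has a neighbor $\beta$ with $m_\beta=c_{\alpha\beta}=1$. Indeed, $m_\alpha>1$ happens only for the short root of $\mathfrak{so}(p,q)$, whose neighbor has multiplicity $1$. If $m_\alpha=1$, then either $\alpha$ is long and has a long neighbor, or $\alpha$ is short and $\g$ is split. If $\alpha$ is exceptional of type $G_2$, then $m_\beta=1$ and $c_{\alpha\beta}=3$.

In all these cases (4.1) gives an even $d=\kappa_\alpha$ and $L\notin\N$. Lemma \ref{two} applies to $V_{\kappa_\alpha}(X_{\{\alpha,\beta\}})$, since the term excluded in its hypothesis (2) is logarithmic. So $\Lambda$ vanishes on $V_{\kappa_\alpha}$. By Lemma \ref{real} with $\sigma=0$ and $d=m_\alpha$, the restriction of $f$ to $G_\alpha b$ has no component of positive degree. The same holds for the translates of $f$.
\end{proof}

\begin{proposition}\label{typeC}
Let $\alpha$ be exceptional of type $C_r$, with neighbor $\beta$, and let $f\in V_{\kappa_\alpha}$. Then $g\mapsto\Lambda(f\circ g)$, $g\in K_\beta$, is a polynomial of degree $\leq m_\alpha$ on $S^{m_\beta}$.
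\end{proposition}

\begin{proof}
By restriction we may assume $r=2$. In (4.1) we have $d=\kappa_\alpha$ and $L=m_\alpha$, so we only have to check hypothesis (2) of Lemma \ref{two}. This is clear if $d$ is even.

If $d$ is odd, then $m_\alpha=1$, $m_\beta$ is odd and $\kappa_\alpha=m_\beta+2>\kappa_\beta$. By Proposition \ref{kill}, $V_{\kappa_\alpha}\subset C^\infty(B_\alpha)$. We first apply Lemma \ref{two} with $\alpha$ and $\beta$ exchanged and $k=\kappa_\alpha$. Hypothesis (1) holds because $\cD_\beta(B_\alpha)\subset\{0\}\cup[k,\infty)$. We compute
$$\langle k\beta+s\alpha,\,k\beta+s\alpha-2\rho\rangle=\langle\alpha,\alpha\rangle(s-1)(s-k).$$
The gap $k-1$ is even, and the term $t_\alpha^k\log t_\alpha$ is absent, so hypothesis (2) holds. The new value of $L$ is $m_\beta/2\notin\N$. Hence the whole coefficient of $t_\beta^{\kappa_\alpha}$ in $u$ vanishes. So does that of $t_\alpha t_\beta^{\kappa_\alpha}$, which is what we needed.
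\end{proof}

\section{Characterization of smooth harmonic functions}

We now show that $V_\kappa\subset\cS$. If Proposition \ref{kill}(2) applies to every simple root, then $V_\kappa$ consists of constants. Otherwise the root system is of type $BC_r$, or of type $C_r$ with long roots of odd multiplicity. That is, $X$ is Hermitian, a quaternionic matrix ball or the Cayley plane. Let $\alpha$ be the last simple root. Proposition \ref{kill}(2) applies to all the others, so $V_\kappa\subset C^\infty(B_\alpha)$. Proposition \ref{kill}(1) settles the Cayley plane, and two families remain.

\subsection{Hermitian spaces}
As in \cite{BBDHJ}, we study the spectrum of the boundary function. Realize $X$ as a Siegel domain
$$\{(z,w)\in E_\C\times F:\ \Im z-\Phi(w,w)\in\Omega\},$$
where $\Omega$ is the symmetric cone of a Euclidean Jordan algebra $E$. The tube case is $F=0$. The open cell of $B_\alpha$ is the group $\exp\n_\alpha=E\times F$, with coordinates $(x,w)$, $x=\Re z$. Each primitive idempotent $c$ of $E$ gives a subgroup $N_c=\R c\times F_c$, whose left cosets are $\alpha$-spheres minus a point. The $F_c$ span $F$. By analyticity, they still do so when $c$ runs through any non-empty open set of primitive idempotents.

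Let $f\in V_\kappa$. It is bounded on $E\times F$, and so are its right-invariant derivatives. Spectra refer to the Fourier transform in $x$. For $\chi\in C_c^\infty(E)$, let $f_\chi$ be the image of $f$ under the multiplier $\chi$. Write $Z_v,\overline Z_v$ ($v\in F$) for the left-invariant tangential Cauchy--Riemann fields.

\begin{lemma}\label{spec}
The spectrum of $f$ lies in $\overline\Omega\cup-\overline\Omega$, that of $Z_vf$ in $\overline\Omega$, and that of $\overline Z_vf$ in $-\overline\Omega$.
\end{lemma}

\begin{proof}
Assume first that $F=0$, and let $\xi\notin\overline\Omega\cup-\overline\Omega$. There are orthogonal primitive idempotents with $\langle\xi,c_1\rangle>0>\langle\xi,c_2\rangle$. The primitive idempotents $c$ of the Peirce subalgebra with unit $c_1+c_2$ form a sphere $S^{m_\beta}$. Put $D_c=-i\partial_c$. On the half-plane, the coefficient of $t$ in a Poisson integral is $-|D_c|f$, up to a positive factor. By Proposition \ref{typeC} and $G$-invariance, $|D_c|f(x)$ is a linear function of $c$ on this sphere, for every $x$. The same is then true of $|D_c|f_\chi(x)$.

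If $\chi$ is supported near $\xi$, this linear function equals $D_cf_\chi(x)$ for $c$ near $c_1$, and $-D_cf_\chi(x)$ for $c$ near $c_2$. Both identities extend to the whole sphere. So $D_{c_1}f_\chi=0$, and $f_\chi=0$.

Assume now that $F\neq0$. By Proposition \ref{kill}(1), $f$ is, on each $\alpha$-sphere, the sum of the smooth boundary values of a holomorphic and an antiholomorphic function. So for $v\in F_c$ the spectrum of $\overline Z_vf$ lies in $\{\langle\xi,c\rangle\leq0\}$. If $\xi\notin-\overline\Omega$, then $\langle\xi,c\rangle>0$ for a non-empty open set of $c$, and finitely many of the corresponding $F_c$ span $F$. Hence $\xi$ is not in the spectrum of $\overline Z_vf$ for any $v$. The argument for $Z_vf$ is the same. The statement on $f$ follows, since the brackets $[Z_v,\overline Z_v]$ span the derivatives in $x$.
\end{proof}

Suppose that $\supp\chi$ misses $-\overline\Omega$. Then $f_\chi$ has compact spectrum in $\overline\Omega$, so it extends holomorphically in $x$ and is bounded on $E+i\Omega$. Since $\overline Z_vf_\chi=0$ for all $v$, the function $f_\chi(z-i\Phi(w,w),w)$ is holomorphic and bounded on $X$. It therefore equals $\PP f_\chi$. In the same way, $\PP f_\chi$ is antiholomorphic if $\supp\chi$ misses $\overline\Omega$. By a partition of unity, $\PP f_\chi$ is pluriharmonic whenever $0\notin\supp\chi$.

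Take $\chi(\xi)=\chi_0(\delta\xi)-\chi_0(\xi/\delta)$, with $\chi_0=1$ near $0$, and let $\delta\to0$. Along a subsequence, $f_\chi$ converges boundedly and locally uniformly to $f-f_0$, where $f_0$ is a limit of averages of $E$-translates of $f$ and does not depend on $x$. So $\PP(f-f_0)$ is pluriharmonic.

If $F=0$, then $f_0$ is constant. If $F\neq0$, the restriction of $f_0$ to a coset of $N_c$ has a bounded pluriharmonic extension to the corresponding Siegel domain of rank one. This extension does not depend on $\Re z$, so it is affine in $\Im z$. Being bounded, it does not depend on $z$, and it is constant by Liouville's theorem. The groups $N_c$ generate $E\times F$, so $f_0$ is again constant. Thus $f\in\cS$.

\subsection{Quaternionic matrix balls}
We begin with square matrices. The group $\tilde G=Sp(q,q)$, with Cartan decomposition $\tilde{\mathfrak k}\oplus\tilde{\mathfrak p}$, acts on the Shilov boundary $Sp(q)$. Let $\cI_\lambda$ be the space of matrix coefficients of the representation of $Sp(q)$ with highest weight $\lambda$, and let $\cI=\bigoplus_\lambda\cI_\lambda$. The $\cI_\lambda$ are irreducible and inequivalent under $Sp(q)\times Sp(q)$. The next lemma is a special case of results of Johnson \cite{Jo}.

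\begin{lemma}\label{hooks}
The sum of the $\cI_\lambda$ over all hooks is the $\tilde\g$-module generated by $\cI_{(1)}$. Any submodule of $\cI$ not contained in it contains $\cI_{(2,2)}$. If $q=2$, then $\cI_{(2,2)}$ generates $\cI$.
\end{lemma}

\begin{proof}
The space $\tilde{\mathfrak p}$ acts by the vector fields $A-UA^*U$, which are the gradients of the real functions $\ell\in\cI_{(1)}$. We have
$$2\nabla\ell\cdot\nabla f=\Delta(\ell f)-\ell\Delta f-f\Delta\ell.$$
Up to normalization, $-\Delta$ acts on $\cI_\lambda$ by $C(\lambda)=\sum_i\lambda_i(\lambda_i+2q+2-2i)$. The products $\ell f$ with $f\in\cI_\lambda$ span the sum of the $\cI_{\lambda'}$ over the partitions $\lambda'=\lambda\pm e_i$. So $\tilde{\mathfrak p}\,\cI_\lambda$ is the sum of those $\cI_{\lambda'}$ for which $C(\lambda')-C(\lambda)-C(e_1)\neq0$. This number is negative for $\lambda-e_i$, and equals $2(\lambda_i+1-i)$ for $\lambda+e_i$. In terms of Young diagrams, a box may always be removed, and a box may be added unless it lies on the diagonal. The three assertions follow.
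\end{proof}

\begin{proposition}\label{poly}
If $\lambda$ is a hook and $f\in\cI_\lambda$, then $\PP f$ is a polynomial on $\HH^{q\times q}$.
\end{proposition}

\begin{proof}
The algebra $\tilde\g$ acts on the ball by polynomial vector fields and commutes with $\PP$. By Lemma \ref{hooks}, it is enough to treat the map $U\mapsto U$. The M\"obius transformation
$$U\mapsto Z+(1-ZZ^*)^{1/2}\,U(1+Z^*U)^{-1}(1-Z^*Z)^{1/2}$$
sends $0$ to $Z$. So the Poisson integral of this map is
$$Z+(1-ZZ^*)^{1/2}\,\Psi(Z)\,(1-Z^*Z)^{1/2},\qquad\Psi(Z)=\int_{Sp(q)}U(1+Z^*U)^{-1}dU.$$
We have $\Psi(kZk')=k\Psi(Z)k'$ for $k,k'\in Sp(q)$. In particular $\Psi(Z)$ is diagonal when $Z$ is real and diagonal. By the singular value decomposition, the Poisson integral equals $Z+(1-ZZ^*)\Psi(Z)$.

Regard quaternionic matrices as complex matrices of size $2q$. Then $2\Psi$ is the Euclidean gradient of
$$J(Z)=\int_{Sp(q)}\log\det(1+Z^*U)\,dU=\sum_{k\geq1}\frac{(-1)^{k-1}}k\int_{Sp(q)}\tr_\C(Z^*U)^k\,dU.$$
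We use two classical facts about the characters $s_\mu$ of $GL_{2q}(\C)$ (see \cite{Ma}). First,
$$\tr_\C A^k=\sum_{j=0}^{k-1}(-1)^js_{(k-j,1^j)}(A).$$
Second, the representation with character $s_\mu$ has a non-zero $Sp(q)$-fixed vector only if all columns of $\mu$ have even length. Otherwise $\int s_\mu(Z^*U)\,dU=0$. Among the partitions $(k-j,1^j)$, only the single columns of even length remain, and their characters vanish for $k>2q$. So $J$ is a polynomial, and so is $\Psi$.
\end{proof}

The proof gives $J=\sum_{j=1}^q e_j(x_1^2,\dots,x_q^2)\big/\bigl(2j\binom qj\bigr)$, where the $x_i$ are the singular values of $Z$ and the $e_j$ are the elementary symmetric functions.

Now let $p\leq q$. The subgroup $Sp(p,q)$ of $\tilde G$ commutes with $H=Sp(q-p)$. Keeping the first $p$ columns defines an $Sp(p,q)$-equivariant map $Sp(q)\to B_\alpha=Sp(q)/H$. It identifies the $K$-finite functions on $B_\alpha$ with $\cI^H$. Their Poisson integrals are obtained by restriction to the matrices $(Z,0)$, so Proposition \ref{poly} holds for $X$ as well. The idea of studying $\cI^H$ through $\cI$ is due to Lee and Loke \cite{LL}.

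\begin{lemma}\label{lift}
Every $\g$-submodule $V$ of $\cI^H$ satisfies $V=(U(\tilde\g)V)^H$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the image of $U(\tilde\g_\C)$ in $\mathrm{End}\,\cI$, with its natural filtration. Averaging over $H$ gives $(\mathcal AV)^H=\mathcal A^HV$. So it suffices to show that $\mathrm{gr}\,\mathcal A^H$ is generated by $\g_\C$.

The algebra $\mathrm{gr}\,\mathcal A$ is a quotient of the algebra of polynomials in a matrix $M\in\mathfrak{sp}_{4q}(\C)$, and the relation $M^2=0$ holds in it. Indeed, $Sp(q)$ is a real form of the Lagrangian Grassmannian of $\C^{4q}$, whose cotangent vectors are matrices of square zero. So the symmetrized entries of $M^2$ act there as global holomorphic operators of order $\leq1$, and these form the space $\tilde\g_\C\oplus\C$.

Write $M$ in blocks, with $M_{11}\in\g_\C$ and $M_{22}\in\mathfrak h_\C$. By the first fundamental theorem for the symplectic group \cite{Pr}, the $H$-invariant polynomials are generated by the entries of $M_{11}$, the entries of the $M_{12}M_{22}^kM_{21}$, and the $\tr M_{22}^k$ with $k\geq2$. The relation $M^2=0$ gives
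$$M_{12}M_{22}=-M_{11}M_{12},\qquad M_{12}M_{21}=-M_{11}^2,\qquad M_{22}^2=-M_{21}M_{12}.$$
So all these generators are polynomials in the entries of $M_{11}$.
\end{proof}

Suppose that $V_\kappa\not\subset\cS$. Apply Lemmas \ref{lift} and \ref{hooks} to the $K$-finite vectors of $V_\kappa$. We find that $V_\kappa\supset\cI_{(2,2)}^H$.

If $p<q$, the sphere $G_\alpha b$ is $Sp(q')/H$ with $q'=q-p+1\geq2$. The representation $(2,2)$ of $Sp(q)$ contains the representation $(2,2)$ of $Sp(q')$, which has a non-zero $H$-fixed vector. The matrix coefficient of this vector lies in $\cI_{(2,2)}^H$ and restricts to a non-zero element of $\cY_{4,2}$. This contradicts Proposition \ref{kill}(1).

If $p=q$, we restrict to the face of rank two with Shilov boundary $Sp(2)$. There Lemma \ref{hooks} gives $V_{10}=C^\infty(Sp(2))$. The open cell is the space $E$ of skew-Hermitian $2\times2$ quaternionic matrices. The spaces $\Ad(g)\g_\alpha$, $g\in K_\beta$, are the $v(\mathrm{Im}\,\HH)v^*$ with $v$ a unit vector of $\HH^2$. The Poisson integral of the hyperbolic half-space of dimension $4$ has Fourier multiplier $(1+t|\xi|)e^{-t|\xi|}$, so $\Lambda$ has multiplier $|\xi|^3/3$.

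Apply Proposition \ref{typeC} to $e^{i\langle\xi,x\rangle}\varphi(\delta x)$, with $\varphi\in C_c^\infty(E)$ and $\varphi(0)=1$, and let $\delta\to0$. It follows that $|v^*\xi v|^3$ is a polynomial on $S^4=\HH P^1$ for every $\xi\in E$. But for $\xi=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $v=(1,y)/\sqrt{1+|y|^2}$, this function is $8|\mathrm{Im}\,y|^3(1+|y|^2)^{-3}$, which is not smooth. Thus $V_\kappa\subset\cS$ in all cases.

\subsection{End of the proofs of Theorems A and B}

\begin{proof}[Proof of Theorem \ref{B}]
A harmonic function in $C^{\kappa-1,1}(\oX)$ has the form $\PP f$ with $f$ continuous. Convolving with an approximate identity in $C_c^\infty(G)$ shows that $f$ is a uniform limit of elements of $V_\kappa$. So $f\in\cS$.

For the converse, only the three families of this section matter. If $f\in\cS$ is $K$-finite, then $\PP f$ is a polynomial in the bounded realization of $X$. This is clear for Hermitian spaces, and is Proposition \ref{poly} or Lemma \ref{nonreal} otherwise. In that realization, $a_to$ has coordinates $(1-t^{\gamma_i})/(1+t^{\gamma_i})$, where the $\gamma_i$ are the longest positive roots, and $G$ acts analytically near the closure of the domain. So polynomials are smooth on $\oX$. By Corollary \ref{logs}, $\langle gT_{z,l},f\rangle=0$ for all $g\in G$ and $l\geq1$. By density, this remains true for every $f\in\cS\cap C^\infty(B)$. The second part of Corollary \ref{logs} concludes the proof.
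\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
On an even-dimensional real hyperbolic space, $\cD_\alpha(B)=\{0,m_\alpha\}$ with $m_\alpha$ odd, so Lemma \ref{parity} allows no logarithm. Together with Theorem \ref{B}, this gives the equivalence of (1) and (2).

The equivalence with (3) is read off the classification. The second homotopy group of the compact dual is infinite exactly for Hermitian $X$. It is finite and non-zero for all other spaces, except for the following:
\begin{gather*}
S^n\ (n\geq3),\qquad\text{the compact groups},\qquad SU(2n)/Sp(n),\qquad E_6/F_4,\\
Sp(p+q)/Sp(p)\times Sp(q),\qquad F_4/Spin(9).
\end{gather*}
For these, the first non-zero homotopy group is $\mathbb Z$, in degree $n,3,5,9,4$ and $8$ respectively.
\end{proof}

\section{The limiting Zygmund classes}

\begin{lemma}\label{zyg}
Let $k\geq1$. Assume that, for every $\gamma\in\Pi$, the set $(z-2\N)\cap\cD_\gamma(B')$ has at most one element for $z<k$, and at most two for $z=k$. Then $\PP$ maps $C^\infty(B')$ into $Z^k(\oX)$.
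\end{lemma}

\begin{proof}
Use Lemma \ref{exp} with $M=k+\frac12$. By Lemma \ref{parity}, $u$ is the sum of a polynomial of degree $\leq k$ in $t_\gamma$, a multiple of $t_\gamma^k\log t_\gamma$, and a remainder. The coefficients are locally bounded in the other variables, up to the boundary. Hence
$$|\partial^{k+1}u/\partial t_\gamma^{k+1}|\leq C/t_\gamma.$$
The difference of order $k+1$ and step $h>0$ in $t_\gamma$ is then at most
$$C\int_{[0,h]^{k+1}}\frac{ds_0\cdots ds_k}{s_0+\dots+s_k}=C'h^k.$$
All derivatives in $n$ are locally bounded, so the differences in the other directions are $O(h^{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A subset of $\{0\}\cup[h,\infty)$ satisfies the counting condition of Lemma \ref{zyg} for all $k\leq2\lceil h/2\rceil$. A subset of $\{0,m\}\cup[h,\infty)$, with $m$ odd, satisfies it for all $k\leq h$. By Lemma \ref{values}, we may therefore take $k=\kappa_\alpha$ for $B'=B_\alpha$. We may take $k=\kappa_-$ for $B'=B$, because $m_\alpha+m_\beta\geq\kappa_\beta$ when $\alpha$ is exceptional.

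Suppose now that $f\in C^\infty(B_\alpha)$ and $\PP f\in C^{\kappa_\alpha-1,1}(\oX)$. If Proposition \ref{kill}(2) applies to $\alpha$, then $f$ is constant. Otherwise $B_\alpha$ is the Shilov boundary, $\kappa_\alpha=\kappa$, and $f\in\cS$ by Theorem \ref{B}.

But $\cS$ does not contain $C^\infty(B_\alpha)$. This is clear from the definition in the quaternionic and octonionic cases. In the Hermitian case, since $X$ is not the disc, the Shilov boundary carries non-constant functions invariant under the center of $K$, whereas pluriharmonic functions with this invariance are constant. So $\PP$ does not map $C^\infty(B_\alpha)$ into $C^{\kappa_\alpha-1,1}(\oX)$. Choosing $\alpha$ with $\kappa_\alpha=\kappa_-$, and then with $\kappa_\alpha=\kappa$, gives the last two assertions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBG} A. Bonami, J. Bruna, S. Grellier, \emph{On Hardy, BMO and Lipschitz spaces of invariant harmonic functions in the unit ball}, Proc. London Math. Soc. 77 (1998).
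\bibitem{BBDHJ} A. Bonami, D. Buraczewski, E. Damek, A. Hulanicki, Ph. Jaming, \emph{Maximum boundary regularity of bounded Hua-harmonic functions on tube domains}, arXiv:math/0402030.
\bibitem{BO} A. Boussejra, N. Ourchane, \emph{Characterization of the $L^p$-range of the Poisson transform on the octonionic hyperbolic plane}, arXiv:1705.04306.
\bibitem{CLi} R.-Y. Chen, S.-Y. Li, \emph{Graham theorem on bounded symmetric domains}, arXiv:1708.03434.
\bibitem{CLiu} R.-Y. Chen, S. Liu, \emph{Boundary rigidity of line-bundle Shilov--Poisson transforms on bounded symmetric domains}, arXiv:2610.08039.
\bibitem{DR} N. V. Dang, G. Rivi\`ere, \emph{Spectral analysis of Morse--Smale gradient flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\bibitem{Fu} H. Furstenberg, \emph{A Poisson formula for semi-simple Lie groups}, Ann. of Math. 77 (1963).
\bibitem{Gr} C. R. Graham, \emph{The Dirichlet problem for the Bergman Laplacian I}, Comm. Partial Differential Equations 8 (1983).
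\bibitem{GJ} S. Grellier, Ph. Jaming, \emph{Harmonic functions on the real hyperbolic ball II. Hardy and Lipschitz spaces}, arXiv preprint, 1999.
\bibitem{He} S. Helgason, \emph{Geometric analysis on symmetric spaces}, Amer. Math. Soc., 1994.
\bibitem{Ja} Ph. Jaming, \emph{Harmonic functions on the real hyperbolic ball I}, Colloq. Math. 80 (1999).
\bibitem{Jo} K. D. Johnson, \emph{Degenerate principal series and compact groups}, Math. Ann. 287 (1990).
\bibitem{LL} S. T. Lee, H. Y. Loke, \emph{Degenerate principal series representations of $Sp(p,q)$}, Israel J. Math. 137 (2003).
\bibitem{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem{Ni} S. M. Nikol'ski\u\i, \emph{Approximation of functions of several variables and imbedding theorems}, Springer, 1975.
\bibitem{Os} T. Oshima, \emph{A realization of Riemannian symmetric spaces}, J. Math. Soc. Japan 30 (1978).
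\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).
\bibitem{Wa} N. R. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.
\end{thebibliography}
\end{document}
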